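# Correlation Inequalities on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Royen's Gaussian correlation inequality says that two centered, jointly Gaussian blocks are least likely to fall simultaneously in two symmetric convex sets when they are uncorrelated. We ask whether this persists for every elliptical law, or equivalently for the uniform measure on a sphere. Das Gupta, Eaton, Olkin, Perlman, Savage and Sobel proved in 1972 that it does when one block is a scalar. Our main result settles the next case: if one block has dimension two, the inequality holds for every elliptical law, whatever the dimension of the other block. In addition, for blocks of any dimensions $p\le q$, we prove the inequality on the unit sphere of $\mathbb R^N$ for all $N\ge 3p+q-2$. This second theorem contains both the 1972 theorem and Royen's. For $p\ge3$ the smallest possible dimension, $N=p+q$, remains open.

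## 1 Introduction

Simultaneous inference often requires a lower bound on the probability that several two-sided constraints all hold. The constraints may come in two groups, with dependence that is known within each group but not across groups. One would then like to calibrate as if the groups were uncorrelated. For Gaussian vectors, the Gaussian correlation inequality shows that this is safe.

Many statistics, however, are functions of a random direction. For a concrete example, consider screening fixed covariates by their sample correlations with a response made of i.i.d. normal observations. The centered and normalized response is uniform on a sphere. The event that no covariate in a group is flagged is a symmetric convex cylinder over the span of that group. Is the probability of flagging nothing smallest when the two spans are orthogonal?

A standard Gaussian vector is a uniform direction times an independent radius. The Gaussian inequality therefore answers this question only on average over radii. In this paper we aim to answer it one radius at a time.

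**Overview of model and results.** Let $\xi$ be a rotation-invariant random vector in $\mathbb R^{p+q}$. Let $A\subseteq\mathbb R^p$ and $B\subseteq\mathbb R^q$ be closed, convex and symmetric about the origin. For a positive semidefinite matrix $\Sigma$ and $t\in[0,1]$, put
$$
\Sigma_t=\begin{pmatrix}\Sigma_{11}&t\Sigma_{12}\\ t\Sigma_{21}&\Sigma_{22}\end{pmatrix},
\qquad F(t)=\Pr\big[\Sigma_t^{1/2}\xi\in A\times B\big].
$$
The *elliptical correlation problem* asks whether always $F(1)\ge F(0)$. We prove the stronger statement that $F$ is nondecreasing in each of two situations.

- $\min(p,q)=2$, with no further assumption on $\xi$ (Theorem 4.1).
- $\xi$ is a marginal of a rotation-invariant vector with $2m$ more coordinates, where $m=\min(p-1,\,q-1,\,\operatorname{rank}\Sigma_{12})$ (Theorem 5.1).

In particular, the problem has a positive answer whenever $p+q\le5$. We do not solve it in full: for larger blocks our argument needs the extra coordinates.

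**Related literature.** For Gaussian vectors, the case $p=1$ is due to Khatri (1967) and Šidák (1967), and the planar case to Pitt (1977). Royen (2014) proved the general case; see also Latała and Matlak (2017), and Nakamura and Tsuji (2025) for sets that are only centered. Conditioning on the scale extends Royen's theorem to Gaussian scale mixtures, a class that contains no nondegenerate bounded law.

Das Gupta et al. (1972) proved the case $p=1$ for all elliptical laws. The modern form of the correlation conjecture is usually traced to their paper; see Schechtman, Schlumprecht and Zinn (1998) for the history. To our knowledge, these were the two settings in which the inequality was known for arbitrary symmetric convex sets: a scalar block, or a Gaussian scale mixture.

Our proofs use three earlier ideas. Lemma 2.3 is an elliptical form of Plackett's (1954) identity. The analysis of boundary crossings in Section 4 is in the spirit of Pitt's argument, with supporting discs in place of supporting lines. Lemma 5.3 adapts Royen's Laplace transform computation by carrying an additional variable for the radius.

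**Organization.** Section 2 sets up the model and computes $F'$. Section 3 describes two obstacles. Section 4 treats a block of dimension two, and Section 5 treats blocks of any dimension. Section 6 concludes. One algebraic identity is proved in the Appendix.

## 2 Model and Preliminaries

### 2.1 The General Framework

Write $d=p+q$. We call a random vector *spherical* if its law is invariant under orthogonal maps. If $\xi$ is spherical, the law of $L\xi$ depends on the matrix $L$ only through $LL^T$. If $\xi$ has a density $h(|\xi|^2)$, we call $h$ its *generator*.

**Definition 2.1.** For an integer $m\ge0$, a spherical vector in $\mathbb R^d$ is *$m$-monotone* if it has the law of the first $d$ coordinates of a spherical vector in $\mathbb R^{d+2m}$.

Integrating out two coordinates replaces a generator $h$ by
$$
u\mapsto\pi\int_u^\infty h. \tag{1}
$$
Every spherical vector is $0$-monotone. The uniform law on a ball, and hence every radially nonincreasing density, is $1$-monotone. A standard Gaussian vector is $m$-monotone for all $m$.

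We will use the theorem of Prékopa (1973): integrating out some of the variables of a log-concave function leaves a log-concave function.

### 2.2 Reduction to the Smooth Case

Since $\Sigma$ is positive semidefinite, we can write $\Sigma_{12}=\Sigma_{11}^{1/2}C\,\Sigma_{22}^{1/2}$ with $\|C\|\le1$ and $\operatorname{rank}C=\operatorname{rank}\Sigma_{12}$. Replace $A$ and $B$ by their preimages under $\Sigma_{11}^{1/2}$ and $\Sigma_{22}^{1/2}$, and split $\xi=(X,Z)\in\mathbb R^p\times\mathbb R^q$. Then
$$
F(t)=\Pr[X\in A,\ Y_t(X,Z)\in B],
$$
where
$$
Y_t(x,z)=tC^Tx+S_tz,\qquad S_t=(I-t^2C^TC)^{1/2}.
$$

Let $\mathcal W_m$ be the set of smooth, compactly supported functions $h$ on $[0,\infty)$ with $(-1)^jh^{(j)}\ge0$ for $0\le j\le m$.

**Claim 2.2.** To prove that $F$ is nondecreasing for all $A$, $B$ and all $m$-monotone $\xi$, it suffices to prove that
$$
\mathcal F(t)=\int_A\int_{\mathbb R^q} g(Y_t(x,z))\,h(|x|^2+|z|^2)\,dz\,dx
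$$
is nondecreasing on $(0,1)$ in the following *smooth case*: $h\in\mathcal W_m$, the set $A$ is a symmetric convex body with smooth boundary, and $g$ is positive, smooth, even and log-concave.

*Proof.* Suppose first that $\xi$ has generator $h\in\mathcal W_m$. For $t<1$ the pair $(X,Y_t)$ has a compactly supported density. We may therefore assume that $A$ and $B$ are convex bodies. Approximate $A$ by smooth symmetric bodies, and approximate $\mathbf 1_B$ by its convolutions with narrow Gaussians, which are log-concave. This gives monotonicity on $(0,1)$ for all symmetric convex $A$ and $B$.

Now let $f_j=(1-j\operatorname{dist}(\cdot,A))_+$ and $g_j=(1-j\operatorname{dist}(\cdot,B))_+$. Their superlevel sets are symmetric and convex, so $\mathbf E[f_j(X)g_j(Y_t)]$ is nondecreasing in $t$. These functions are bounded and continuous, so monotonicity extends to $[0,1]$ and survives weak limits of the law of $\xi$.

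Every spherical law in $\mathbb R^{d+2m}$ is a weak limit of laws with generators in $\mathcal W_0$. By (1), every $m$-monotone law is then a weak limit of laws with generators in $\mathcal W_m$. Finally, let $j\to\infty$. ∎

In the smooth case, the derivative is a flux through the boundary of $A$. Put $H(u)=\frac12\int_u^\infty h$.

**Lemma 2.3.** In the smooth case, for $0<t<1$,
$$
t\mathcal F'(t)=-\int_A\operatorname{div}K,
\qquad
K(x)=\int_{\mathbb R^q}\nabla_x\big[g(Y_t(x,z))\big]\,H(|x|^2+|z|^2)\,dz .
$$

*Proof.* The gradient of $H(|x|^2+|z|^2)$ is $-(x,z)\,h$, and $S_tS_t'=-tC^TC$. Integrating by parts in $z$,
$$
\begin{aligned}
t\,\partial_t\int g(Y_t)\,h\,dz
&=\int\nabla g\cdot(tC^Tx+tS_t'z)\,h\,dz\\
&=\int\Big(x\cdot tC\nabla g\;h-t^2\operatorname{tr}(C^TC\,\nabla^2g)\,H\Big)\,dz .
\end{aligned}
$$
Since $\nabla_x[g(Y_t)]=tC\nabla g$, the last expression equals $-\operatorname{div}K(x)$. Integrate over $A$. ∎

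Both of our proofs fix $t\in(0,1)$ and work with the function
$$
G(x,\rho)=\int_{|z|\le\rho}g(Y_t(x,z))\,dz,\qquad x\in\mathbb R^p,\ \rho>0. \tag{2}
$$
It is positive, smooth, even in $x$ and increasing in $\rho$. The set $\{(z,\rho):|z|\le\rho\}$ is convex, so Prékopa's theorem shows that $G$ is *jointly* log-concave in $(x,\rho)$.

## 3 Two Obstacles

We first note two ways in which the sphere differs from Gaussian space.

**Example 3.1** (The product bound can fail). On the unit circle, the events $|x_1|\le0.7$ and $|x_2|\le0.7$ have positive probability and are disjoint. The right benchmark is therefore $F(0)$, which need not be a product.

**Example 3.2** (Individual radii can contribute negatively). Take two centered strips of half-width one in the plane, whose normals make an angle $\theta<\pi/2$, and mollify their indicators to $f_1$ and $f_2$. As the mollification vanishes, $\nabla f_1\cdot\nabla f_2$ concentrates on the four corners of the intersection. It has mass $\cot\theta$ at each of the two corners nearer to the origin, and mass $-\cot\theta$ at each of the other two. Hence $\int\nabla f_1\cdot\nabla f_2\;w(|x|^2)\,dx$ can be negative for a weight $w\ge0$.

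The flux in Lemma 2.3 is built from integrals of this kind. Section 5 controls them through monotonicity of the weight. Section 4 has no such assumption, and uses the joint log-concavity of $G$ to offset the negative terms.

## 4 A Block of Dimension Two

The following is our main result.

**Theorem 4.1.** If $\min(p,q)=2$, then $F$ is nondecreasing for every spherical $\xi$.

The idea is to decompose the flux by level sets. The curve $\partial A$ enters and leaves each level set in pairs of points, and the two contributions of a pair have a nonnegative sum.

We begin with the inequality for a single pair. For vectors in the plane, write $a\times b=a_1b_2-a_2b_1$. If $\tau$ is the counterclockwise unit tangent of $\partial A$ and $n$ is the outer unit normal, then $a\cdot n=a\times\tau$.

**Lemma 4.2.** Let $\kappa\ge0$, and let $b,\nu\in\mathbb R^2$ satisfy $\nu\cdot b\ge\kappa|b|^2$.

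(a) If $\nu\cdot\tau=0$ and $b\times\tau>0$, then $(\nu-\kappa b)\times\tau\ge0$.

(b) Let $y$ satisfy $\Delta:=y\times b>0$, and put $e=b-y$ and $e'=-y-b$. Suppose that
$$
\nu\cdot e\ge0,\qquad \nu\cdot e'\le-\tfrac\kappa2|e'|^2 .
$$
If $\tau=\alpha e+\beta e'$ with $\alpha,\beta\ge0$ and $\nu\cdot\tau>0$, then
$$
\frac{(\nu-\kappa b)\times\tau}{\nu\cdot\tau}\ \ge\ \frac{|y|^2-|b|^2}{2\Delta}.
$$

*Proof.* (a) Since $\nu\cdot\tau=0$,
$$
(\nu\times\tau)(b\times\tau)=(\nu\cdot b)|\tau|^2\ge\kappa|b|^2|\tau|^2\ge\kappa(b\times\tau)^2 .
$$
Divide by $b\times\tau$.

(b) Direct computation gives
$$
e\times e'=2\Delta,\qquad e\cdot e'=|y|^2-|b|^2,\qquad b\times e=b\times e'=\Delta .
$$
We must show that the linear function
$$
\Lambda(v)=(\nu-\kappa b)\times v-\frac{e\cdot e'}{2\Delta}\,\nu\cdot v
$$
is nonnegative at $\tau$. The identity $(\nu\times e)(e\times e')=(\nu\cdot e)(e\cdot e')-(\nu\cdot e')|e|^2$ yields
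$$
\Lambda(e)=-\frac{(\nu\cdot e')|e|^2}{2\Delta}-\kappa\Delta
\ \ge\ \frac{\kappa}{4\Delta}\Big(|e|^2|e'|^2-(e\times e')^2\Big)\ \ge\ 0 .
$$

We have $0<\nu\cdot\tau\le\alpha\,\nu\cdot e$, so the number $\alpha'=(\nu\cdot\tau)/(\nu\cdot e)$ lies in $(0,\alpha]$. The vector $\tau_0=\tau-\alpha'e$ is orthogonal to $\nu$ and is a nonnegative combination of $e$ and $e'$. Hence either $\tau_0=0$ or $b\times\tau_0>0$, and part (a) gives $\Lambda(\tau_0)\ge0$. Therefore $\Lambda(\tau)=\alpha'\Lambda(e)+\Lambda(\tau_0)\ge0$. ∎

*Proof of Theorem 4.1.* By symmetry, assume $p=2$. By Claim 2.2, we may work in the smooth case with $h\in\mathcal W_0$.

**Step 1: Reduction to one ball.** For $r>0$ and $|x|^2<r$, put $\rho_x=\sqrt{r-|x|^2}$ and
$$
\Phi(x)=G(x,\rho_x),\qquad V(x)=-(\nabla_xG)(x,\rho_x),
$$
where the gradient is taken with the second argument held fixed. Set $\Phi=0$ and $V=0$ for $|x|^2\ge r$. Both functions are continuous.

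Since $H(u)=\frac12\int_0^\infty h(r)\mathbf 1\{u\le r\}\,dr$, Lemma 2.3 and the divergence theorem give
$$
t\mathcal F'(t)=\frac12\int_0^\infty h(r)J_r\,dr,\qquad J_r=\oint_{\partial A}V\cdot n\,ds .
$$
It remains to show that $J_r\ge0$ for each fixed $r$.

**Step 2: Supporting discs.** At a point $b$ with $\Phi(b)>0$, define
$$
\nu=-\nabla\log\Phi(b),\qquad \kappa=\frac{(\partial_\rho\log G)(b,\rho_b)}{\rho_b}\ge0 .
$$
The chain rule gives
$$
V(b)=\Phi(b)\,(\nu-\kappa b). \tag{3}
$$
Suppose that $\Phi(x)\ge\Phi(b)$. We use the joint concavity of $\log G$, and then the bound $\rho_b(\rho_x-\rho_b)\le\frac12(\rho_x^2-\rho_b^2)$:
$$
\begin{aligned}
0\le\log\frac{\Phi(x)}{\Phi(b)}
&\le-(\nu-\kappa b)\cdot(x-b)+\kappa\rho_b(\rho_x-\rho_b)\\
&\le-(\nu-\kappa b)\cdot(x-b)+\tfrac\kappa2\big(|b|^2-|x|^2\big).
\end{aligned}
$$
Rearranging,
$$
\nu\cdot(x-b)\le-\tfrac\kappa2|x-b|^2\qquad\text{whenever }\Phi(x)\ge\Phi(b). \tag{4}
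$$
The function $\Phi$ is even, so we may take $x=-b$. This gives $\nu\cdot b\ge\kappa|b|^2$, the standing hypothesis of Lemma 4.2.

**Step 3: Decomposition by level.** Parametrize $\partial A$ counterclockwise by arc length, and let $\phi$ be the restriction of $\Phi$ to this curve. Where $\phi>0$, it is smooth and $\phi'=-\phi\,\nu\cdot\tau$.

Where $\phi=0$, the integrand of $J_r$ vanishes. At a point $b$ with $\phi>0$ and $\phi'=0$, the integrand is nonnegative by (3) and Lemma 4.2(a), because $b\times\tau=b\cdot n>0$. Changing variables on the rest of the curve,
$$
J_r\ \ge\ \int_0^\infty\ \sum_{b\in\partial A:\ \Phi(b)=\lambda}c(b)\;d\lambda,
\qquad
c(b)=\frac{(\nu-\kappa b)\cdot n}{|\nu\cdot\tau|}. \tag{5}
$$
Here $\nu,\kappa,n,\tau$ are evaluated at $b$. By Sard's theorem we may restrict the integral to regular values $\lambda>0$ of $\phi$, for which the sum is finite.

**Step 4: Pairing the crossings.** Fix a regular value $\lambda$ that is attained. The set $\{\phi>\lambda\}$ is a finite union of open arcs. Every point in the sum is an endpoint of exactly one of them.

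Consider one arc, running counterclockwise from its entry point $y$ to its exit point $b$. By symmetry, $-y$ is also an entry point. Thus $b$ lies strictly between $y$ and $-y$, and $\Delta=y\times b>0$.

We check the hypotheses of Lemma 4.2(b) at $b$.

- Applying (4) with $x=y$ and $x=-y$ gives $\nu\cdot e\ge0$ and $\nu\cdot e'\le-\frac\kappa2|e'|^2$.
- The points $\pm y$ lie in $A$, so $e\cdot n\ge0\ge e'\cdot n$. Writing $\tau=\alpha e+\beta e'$, we have $e\times\tau=2\Delta\beta$ and $e'\times\tau=-2\Delta\alpha$. Hence $\alpha,\beta\ge0$.
- The point $b$ is an exit, so $\phi'<0$ there and $\nu\cdot\tau>0$.

The lemma gives
$$
c(b)\ge\frac{|y|^2-|b|^2}{2\Delta}.
$$
Reflecting the plane preserves the values of $c$ and exchanges entries with exits. The same argument therefore gives
$$
c(y)\ge\frac{|b|^2-|y|^2}{2\Delta}.
$$
So $c(y)+c(b)\ge0$ for every arc, and $J_r\ge0$ by (5). ∎

The theorem extends to more than two blocks.

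**Corollary 4.3.** Partition the coordinates into blocks, all but at most one of which have dimension at most two. For each block, let $A_i$ be a closed symmetric convex set. For every spherical $\xi$, deleting all off-diagonal blocks of $\Sigma$ does not increase $\Pr[\Sigma^{1/2}\xi\in\prod_iA_i]$.

*Proof.* Decouple the small blocks one at a time, taking $B$ to be the product of all the other sets. Use Theorem 4.1 for a block of dimension two. For a scalar block, use Theorem 5.1 below with $m=0$. ∎

## 5 Blocks of Any Dimension

For larger blocks, a finite order of monotonicity is enough.

**Theorem 5.1.** Let $m=\min(p-1,\,q-1,\,\operatorname{rank}\Sigma_{12})$. If $\xi$ is $m$-monotone, then $F$ is nondecreasing.

The case $p=1$ is the theorem of Das Gupta et al., and the case of Gaussian $\xi$ is Royen's theorem. If $\Sigma_{12}$ has rank one, the theorem covers every radially nonincreasing density in every dimension. On the sphere, our results read as follows.

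**Corollary 5.2.** Let $\Theta$ be uniform on $S^{N-1}$. Let $U$ and $W$ be $p\times N$ and $q\times N$ matrices, each with orthonormal rows, where $p\le q$. Assume that
$$
N\ge p+q\ \text{ if }p\le2,\qquad N\ge3p+q-2\ \text{ if }p\ge3 .
$$
Then, for all closed symmetric convex $A$ and $B$, the probability $\Pr[U\Theta\in A,\ W\Theta\in B]$ is smallest when $UW^T=0$.

*Proof.* Let $\xi$ consist of the first $d$ coordinates of $\Theta$, and let $\Sigma$ be the Gram matrix of the rows of $U$ and $W$. Then $(U\Theta,W\Theta)$ has the law of $\Sigma^{1/2}\xi$, and $\xi$ is $m$-monotone whenever $N\ge d+2m$. Apply Theorem 4.1 if $p=2$, and Theorem 5.1 otherwise. ∎

The proof of Theorem 5.1 rests on an identity that rewrites a weighted gradient integral on $\mathbb R^k$ as an integral over three copies of $\mathbb R^k$. Let $I=I_1\sqcup I_2$ be a finite set. For $i\in I$, let $v_i\in\mathbb R^k$, and let $\varphi_i$ be a smooth, compactly supported function on $[0,\infty)$. Define
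$$
f_\ell(x)=\prod_{i\in I_\ell}\varphi_i\big((v_i\cdot x)^2\big),\qquad \ell=1,2 .
$$

**Lemma 5.3.** There are numbers $a_J\ge0$, depending only on the vectors $v_i$ and the partition of $I$, such that for every smooth, compactly supported $w$ on $[0,\infty)$,
$$
\begin{aligned}
&\int_{\mathbb R^k}\nabla f_1\cdot\nabla f_2\;w(|x|^2)\,dx\\
&\quad=\frac2{\pi^k}\sum_{\substack{J\subseteq I\\2\le|J|\le k+1}}a_J
\int_{\mathbb R^{3\times k}}w_{k+1-|J|}(|\Xi|^2)
\prod_{i\in J}(-\varphi_i')(|\Xi v_i|^2)\prod_{i\notin J}\varphi_i(|\Xi v_i|^2)\,d\Xi .
\end{aligned}
$$
Here $w_j=(-1)^jw^{(j)}$, and $|\Xi|$ is the Frobenius norm.

The proof is in Appendix A. The important feature is that at most $k-1$ derivatives fall on $w$, however many vectors $v_i$ there are.

**Proposition 5.4.** Let $w\in\mathcal W_{k-1}$. Let $f$ and $\Psi$ be even log-concave functions on $\mathbb R^k$, with $\Psi$ smooth. Then
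$$
-\int_{\mathbb R^k}f\,\operatorname{div}\big(w(|x|^2)\nabla\Psi\big)\,dx\ \ge\ 0 .
$$

*Proof.* Denote the left side by $\mathcal E(f,\Psi)$. This form is symmetric when both arguments are smooth. For a fixed smooth second argument, it is continuous in the first under bounded almost everywhere convergence.

Call a function *elementary* if it has the form of $f_\ell$ above, with every $\varphi_i$ nonnegative and nonincreasing. By Lemma 5.3, $\mathcal E\ge0$ on pairs of elementary functions.

The indicator of a symmetric polytope is a bounded almost everywhere limit of elementary functions. On any compact set, the indicator of a symmetric convex set is such a limit of indicators of symmetric polytopes. An even log-concave function is an integral of indicators of symmetric convex sets. Thus, for a fixed smooth second argument, nonnegativity of $\mathcal E$ passes from elementary first arguments to all even log-concave ones.

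Applying this once gives $\mathcal E(f_2,\Psi)=\mathcal E(\Psi,f_2)\ge0$ for every elementary $f_2$. Applying it again gives $\mathcal E(f,\Psi)\ge0$. ∎

*Proof of Theorem 5.1.* By Claim 2.2 we may work in the smooth case with $h\in\mathcal W_m$. By symmetry between the blocks, there are two cases.

**Case 1: $m=p-1$.** We have
$$
H(|x|^2+|z|^2)=\frac12\int_0^\infty h(|x|^2+u)\,\mathbf 1\{|z|^2\le u\}\,du .
$$
Lemma 2.3 and (2) therefore give
$$
t\mathcal F'(t)=-\frac12\int_0^\infty\int_A\operatorname{div}\big(h(|x|^2+u)\,\nabla_xG(x,\sqrt u)\big)\,dx\,du .
$$
For each $u>0$, the weight $h(\cdot+u)$ lies in $\mathcal W_{p-1}$, and $G(\cdot,\sqrt u)$ is smooth, even and log-concave. Proposition 5.4 with $f=\mathbf 1_A$ shows that $\mathcal F'(t)\ge0$.

**Case 2: $m=\operatorname{rank}C<p$.** If $m=0$, then $\mathcal F$ is constant. Otherwise, choose orthonormal coordinates $x=(x',x'')\in\mathbb R^m\times\mathbb R^{p-m}$ in which $C^Tx$ depends only on $x'$. Then $G$ does not depend on $x''$, and the field $K$ has no $x''$ component. Now write
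$$
H(|x|^2+|z|^2)=\frac12\int_0^\infty\!\!\int_0^\infty(-h')(|x'|^2+u+v)\,\mathbf 1\{|z|^2\le u\}\,\mathbf 1\{|x''|^2\le v\}\,du\,dv .
$$
Put $f^v(x')=\operatorname{vol}\{x'':(x',x'')\in A,\ |x''|^2\le v\}$. This function is even, and it is log-concave by Prékopa's theorem. Lemma 2.3 becomes
$$
t\mathcal F'(t)=-\frac12\int_0^\infty\!\!\int_0^\infty\!\!\int_{\mathbb R^m}f^v\,\operatorname{div}\big((-h')(|x'|^2+u+v)\,\nabla_{x'}G(x',\sqrt u)\big)\,dx'\,du\,dv .
$$
Since $-h'(\cdot+u+v)\in\mathcal W_{m-1}$, Proposition 5.4 in dimension $m$ gives $\mathcal F'(t)\ge0$. ∎

## 6 Conclusions

We have shown that decoupling a block of dimension two never increases the probability of a product of symmetric convex sets, under any elliptical law. For a block of dimension $p$, the same conclusion holds for $(p-1)$-monotone laws. For two sets of dimension $n$, this places the inequality on the sphere of $\mathbb R^{4n-2}$, whereas the full problem asks for $\mathbb R^{2n}$.

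The first case left open is $p=q=3$ on $S^5$. Steps 1 and 2 in the proof of Theorem 4.1 are valid in every dimension. What is missing is a higher-dimensional substitute for the pairing of crossings in Step 4.

## Appendix A: Proof of Lemma 5.3

**The coefficients.** Let $V_\ell$ be the matrix with rows $v_i$, $i\in I_\ell$. Define
$$
\Gamma(\theta)=\begin{pmatrix}V_1V_1^T&\theta\,V_1V_2^T\\V_2V_1^T&V_2V_2^T\end{pmatrix},
\qquad
a_J=-\frac{d}{d\theta}\det\Gamma_J(\theta)\Big|_{\theta=1},
$$
where $\Gamma_J$ is the principal submatrix on $J$. Put $J_\ell=J\cap I_\ell$.

If $J_1$ or $J_2$ is empty, the determinant does not depend on $\theta$, so $a_J=0$. In particular, $a_J=0$ for $|J|\le1$. If the vectors indexed by $J_1$, or those indexed by $J_2$, are linearly dependent, the determinant vanishes identically. In the remaining case, taking a Schur complement gives
$$
\det\Gamma_J(\theta)=\det\Gamma_{J_1}\det\Gamma_{J_2}\prod_l(1-\theta c_l^2),
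$$
where the $c_l\in[0,1]$ are the cosines of the principal angles between the two spans. This is nonincreasing on $[0,1]$, so $a_J\ge0$.

**A determinant identity.** Let $s>0$ and $t_i>0$ for $i\in I$. Put
$$
T=\operatorname{diag}(t_i),\qquad Q_\ell=\sum_{i\in I_\ell}t_iv_iv_i^T,\qquad M=s\,\mathrm{Id}+Q_1+Q_2 .
$$
Using $\det(\mathrm{Id}+PR)=\det(\mathrm{Id}+RP)$, we obtain
$$
\begin{aligned}
\det\big(\mathrm{Id}+\Gamma(\theta)T/s\big)
&=\det\begin{pmatrix}\mathrm{Id}+Q_1/s&\theta Q_2/s\\Q_1/s&\mathrm{Id}+Q_2/s\end{pmatrix}\\
&=s^{-k}\det\big(M+(1-\theta)Q_2Q_1/s\big).
\end{aligned}
$$
The second equality holds because the two blocks in the right column commute.

The left side equals $\sum_Js^{-|J|}\det\Gamma_J(\theta)\prod_{i\in J}t_i$. Differentiating at $\theta=1$ gives
$$
\det M\cdot\operatorname{tr}(M^{-1}Q_2Q_1)=\sum_Ja_J\,s^{k+1-|J|}\prod_{i\in J}t_i . \tag{6}
$$
The left side of (6) is a polynomial in $s$ and the $t_i$. Hence $a_J=0$ for $|J|>k+1$.

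**Exponential functions.** Take $w(u)=e^{-su}$ and $\varphi_i(u)=e^{-t_iu}$, so that $f_\ell(x)=e^{-x^TQ_\ell x}$. The left side of the lemma is
$$
4\int x^TQ_2Q_1x\;e^{-x^TMx}\,dx=2\pi^{k/2}(\det M)^{-1/2}\operatorname{tr}(M^{-1}Q_2Q_1).
$$
The right side is
$$
\frac2{\pi^k}\cdot\pi^{3k/2}(\det M)^{-3/2}\sum_Ja_J\,s^{k+1-|J|}\prod_{i\in J}t_i .
$$
These are equal by (6).

**General functions.** Both sides of the lemma are linear in $w$ and in each $\varphi_i$. The identity therefore holds when each of these functions is a finite linear combination of decaying exponentials.

A smooth, compactly supported function on $[0,\infty)$ can be written as $e^{-u}\psi(e^{-u})$ with $\psi\in C^\infty[0,1]$. Approximate $\psi$ by polynomials in the $C^k$ norm. The resulting combinations of exponentials converge to the given function together with their first $k$ derivatives. All these derivatives are bounded by a fixed multiple of $e^{-u}$.

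Do this for $w$ and for every $\varphi_i$. The integrands on the two sides are then dominated by multiples of $|x|^2e^{-|x|^2}$ and $e^{-|\Xi|^2}$, respectively. Dominated convergence completes the proof. ∎
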